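\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\wh}{\widehat}
\newcommand{\ot}{\otimes}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\md}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sym}{sym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Equivariant $\phi$-coordinated quasi modules]{Equivariant $\phi$-coordinated quasi modules for general vertex algebras and a PBW theorem}
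\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Liao, Tan and Wang identified the $(G,\chi_\phi)$-equivariant $\phi$-coordinated quasi modules for the universal enveloping vertex algebra of a conformal algebra with the restricted modules of a Lie algebra. We extend this description to every $(G,\chi)$-vertex algebra, with no finiteness condition on the action. For freely generated vertex algebras satisfying their finiteness condition, where the commutation relations may be nonlinear, we prove a PBW theorem for every associate $\phi$ and for infinite as well as finite groups. Free generation cannot be dropped: we exhibit a simple affine vertex algebra with no nonzero equivariant module. We also prove that for quasi-conformal vertex algebras the module category does not depend on $\phi$, and we determine when two associates give the same coordinated modules for all vertex algebras.
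\end{abstract}
\maketitle

\section{Introduction}

The vertex operators on a module or a twisted module are mutually local, whereas the generating functions of many Lie algebras, such as those built on quantum tori, are not. This led Li to quasi modules \cite{Li1} and to their equivariant version \cite{Li3}. Later he attached a theory of $\phi$-coordinated quasi modules to each associate $\phi(x,z)=e^{zp(x)\frac{d}{dx}}x$ of the additive formal group \cite{Li2}. The two ideas were combined in \cite{JKLT} in the notion of a $(G,\chi_\phi)$-equivariant $\phi$-coordinated quasi module, where $G$ is a group and $\chi_\phi$ is a linear character. We call these objects \emph{equivariant modules} for short.

The main theorem of Chen, Liao, Tan and Wang \cite[Theorem 5.12]{CLTW1} determines the equivariant modules for the universal enveloping vertex algebra $V_\CC$ of a conformal algebra $\CC$, under a finiteness condition on the action of $G$. For injective $\chi_\phi$ they are the restricted modules of a Lie algebra $\wh\CC_\phi[G]$. In \cite{CLTW2} the same authors start instead from a quasi vertex Lie algebra, and the vertex algebra they obtain is again a universal enveloping one. Certain integrable quotients are treated in \cite{CTY} for $p(x)=x$, and Zhu algebras for twisted $\phi$-coordinated modules are studied in \cite{X}. In this paper we take an arbitrary vertex algebra and ask what its equivariant modules are, whether there are enough of them, and how they depend on $\phi$.

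Our starting point is a formula for normally ordered products. On any equivariant module $W$,
\begin{equation}\label{eq:intro}
Y_W(u_{-1}v,z)={:}Y_W(u,z)Y_W(v,z){:}+\sum_{\lambda\in\chi_\phi(G)}\sum_{j\ge0}\kappa_{\lambda,j}(z)\,Y_W((u^\lambda)_jv,z),
\end{equation}
where the $u^\lambda$ are translates of $u$ under $G$ and the $\kappa_{\lambda,j}(z)$ are explicit series depending only on $\phi$. With this formula we describe the equivariant modules of every $(G,\chi)$-vertex algebra as the restricted modules of a directed family of Lie algebras that satisfy explicit relations (Theorem \ref{thm:general}). No condition is placed on the action or on $\ker\chi_\phi$, and in general the family cannot be replaced by one Lie algebra. For ordinary modules the model for such a description is \cite[\S 5.1]{FB}.

A presentation does not tell us whether the category is large, or even nonzero. For $V_\CC$ this is settled by the PBW theorem for Lie algebras. Our main result (Theorem \ref{thm:pbw}) is a PBW theorem that allows nonlinear commutation relations, as in $W$-algebras. Let $G\subset\C^\times$, and let $V$ be freely generated by a $G$-stable graded space $E=\bigoplus_{n>0}E_n$ and satisfy the finiteness condition of \cite{CLTW1}. For $N\ge1-\ord p$ we construct the universal equivariant module generated by a vector $w$ with $\ord Y_W(e,z)w\ge-Nn$ for $e\in E_n$. We prove that it has a PBW basis, which identifies it as a vector space with the symmetric algebra of
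\[
\bigoplus_{n>0}\ \bigoplus_{k\ge -Nn}E_n\big/\mathrm{span}\{R_\lambda e-\lambda^{-k}e\mid\lambda\in G,\ e\in E_n\}.
\]
When $E$ is a projective $\C[G]$-module, it follows that the finiteness condition is necessary and sufficient for $V$ to have a faithful equivariant module. The closest earlier results known to us are the PBW theorems of De Sole and Kac for nonlinear Lie conformal algebras and their Zhu algebras \cite{DK1,DK2}, which concern local fields.

One would like every graded vertex algebra with $V_0=\C\vac$ that satisfies the finiteness condition to have at least one nonzero equivariant module. This is false. We show that the simple level one affine vertex algebra of $\mathfrak{gl}_\infty$, with a suitable action of $\Z^2$, has none (Theorem \ref{thm:none}). We do not obtain a general criterion for existence beyond the freely generated case.

Finally we consider the role of $\phi$. In \cite{CLTW1} the module categories of affine and Virasoro vertex algebras turn out not to depend on $\phi$. For vertex operator algebras, comparisons involving $p(x)=1$, $x$ and $-x^2$ are made in \cite{Li4,Li5,Li6,CTY}. Using Huang's change of coordinate formula \cite{H}, we prove independence of $\phi$ for all quasi-conformal vertex algebras, all associates and all groups (Theorem \ref{thm:change}). For trivial $G$, we show that two associates give the same category for \emph{every} vertex algebra exactly when they have the same invariants $\ord p$ and $\Res p^{-1}$. This also supplies the explicit characterization of conjugate associates that was left open in \cite[\S2]{Li6}.

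The sections are arranged as follows. Section 2 contains the normal ordering formula, and Section 3 the description of equivariant modules for general vertex algebras. The PBW theorem is proved in Section 4 and the results on changing $\phi$ in Section 5. Section 6 treats twisted modules, conformal vertex algebras and the example without modules.

All vector spaces are over $\C$, and $\N$ is the set of nonnegative integers. For an operator $A$ we write $A^{(j)}=A^j/j!$. The order $\ord f$ of a Laurent series is its lowest exponent, with $\ord0=\infty$. The symmetric algebra of a space $P$ is $S(P)$.

\section{Normally ordered products on $\E(W)$}

In this section we express the $(-1)$-st $\phi$-operation through normal ordering, with a bound on the orders of the correction terms. Fix $0\neq p(x)\in\C((x))$ and put
\[
\xi=p(x)\frac{d}{dx},\qquad \phi(x,z)=e^{z\xi}x,\qquad \bar p(x)=x^{-1}p(x),\qquad \epsilon=\ord p .
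\]
We use $\xi$ for the same operator in the variable $z$, and $\xi_2$ in the variable $z_2$. Note that $\ord\xi f\ge\ord f+\epsilon-1$.

Let $W$ be a vector space, $\E(W)=\Hom(W,W((z)))$, and let $\Gamma$ be a subgroup of $\C^\times$. A pair $a(z),b(z)\in\E(W)$ is \emph{$\Gamma$-quasi local} if $q(z_1/z_2)[a(z_1),b(z_2)]=0$ for a nonzero polynomial $q$ with roots in $\Gamma$. The $\phi$-operations of such a pair are defined \cite{Li2} by
\begin{equation}\label{eq:phiop}
q\big(\phi(z,z_0)/z\big)\sum_{n\in\Z}a(z)^\phi_nb(z)\,z_0^{-n-1}=\big(q(z_1/z)a(z_1)b(z)\big)\big|_{z_1=\phi(z,z_0)},
\end{equation}
and do not depend on $q$. Put
\[
\Delta_{\lambda,j}(z_1,z_2)=\xi_2^{(j)}\big(\bar p(z_2)\,\delta(\lambda z_2/z_1)\big),\qquad \delta(y)=\sum_{k\in\Z}y^k .
\]
We need the following from \cite[Lemmas 2.3, 2.4 and Proposition 2.6]{CLTW1}.

\begin{prp}\label{prp:comm}
A pair $a(z),b(z)$ is $\Gamma$-quasi local if and only if there is a finite expansion
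\[
[a(z_1),b(z_2)]=\sum_{\lambda\in\Gamma,\,j\ge0}c_{\lambda,j}(z_2)\Delta_{\lambda,j}(z_1,z_2),\qquad c_{\lambda,j}(z)\in\E(W).
\]
In any such expansion $c_{\lambda,j}(z)=a(\lambda z)^\phi_jb(z)$.
\end{prp}

For $s\in\Z$ write $a(z)=a(z)_{\ge s}+a(z)_{<s}$ according to the powers of $z$, and set
\[
{:}a(z_1)b(z_2){:}_s=a(z_1)_{\ge s}\,b(z_2)+b(z_2)\,a(z_1)_{<s}\ \in\Hom(W,W((z_1,z_2))).
\]
Let
\[
B^s_{\lambda,j}(z_1,z_2)=\xi_2^{(j)}\left(\frac{\lambda p(z_2)}{z_1-\lambda z_2}\Big(\frac{z_1}{\lambda z_2}\Big)^{s}\right),
\]
and let $\kappa^s_{\lambda,j}(z)$ be the coefficient of $z_0^0$ in $B^s_{\lambda,j}(\phi(z,z_0),z)\in\C((z))((z_0))$. We omit $s$ when $s=0$. For example,
\begin{equation}\label{eq:kappa}
\kappa_{1,0}=-\frac12,\qquad \kappa_{\lambda,0}=\frac{\lambda}{1-\lambda}\quad(\lambda\ne1)\qquad\text{if }p(x)=x.
\end{equation}

\begin{lem}\label{lem:order}
We have $\ord\kappa^s_{\lambda,j}\ge(j+1)(\epsilon-1)$.
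\end{lem}

\begin{proof}
By induction on $j$, $B^s_{\lambda,j}$ is a finite sum of terms $h(z_2)f(z_1/z_2)$, where $f$ is a rational function and $\ord h\ge(j+1)(\epsilon-1)$. Put $t=\bar p(z)z_0$. Since $\ord(z^{-1}\xi^kz)\ge k(\epsilon-1)=\ord\bar p^{\,k}$, we have $\phi(z,z_0)/z\in1+t+t^2\C[[z,t]]$. Hence $f(\phi(z,z_0)/z)$ lies in $\C[[z]]((t))$, and its coefficient of $z_0^0$ lies in $\C[[z]]$.
\end{proof}

We now prove the formula for which this section was set up. A formula of the same kind for twisted modules appears in \cite{BK}.

\begin{prp}\label{prp:normal}
For a $\Gamma$-quasi local pair $a(z),b(z)$ and any $s\in\Z$,
\[
a(z)^\phi_{-1}b(z)={:}a(z)b(z){:}_s+\sum_{\lambda\in\Gamma,\,j\ge0}\kappa^s_{\lambda,j}(z)\;a(\lambda z)^\phi_jb(z).
\]
\end{prp}

\begin{proof}
We have $a(z_1)b(z_2)={:}a(z_1)b(z_2){:}_s+[a(z_1)_{<s},b(z_2)]$. With $y=z_1/(\lambda z_2)$, the series $\sum_{k<s}y^k$ is the expansion of $y^s/(y-1)$ in powers of $y^{-1}$. So Proposition \ref{prp:comm} gives
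\[
a(z_1)b(z_2)={:}a(z_1)b(z_2){:}_s+\sum_{\lambda,j}c_{\lambda,j}(z_2)B^s_{\lambda,j}(z_1,z_2),
\]
where the $B^s_{\lambda,j}$ are expanded in powers of $z_1^{-1}$. Choose $q$ in \eqref{eq:phiop} so that $q(z_1/z_2)$ also clears the poles at $z_1=\lambda z_2$ in this finite sum. Multiplying by it, substituting $z_1=\phi(z,z_0)$, $z_2=z$, and cancelling $q(\phi(z,z_0)/z)$, we get
\[
\sum_na(z)^\phi_nb(z)\,z_0^{-n-1}={:}a(\phi(z,z_0))b(z){:}_s+\sum_{\lambda,j}c_{\lambda,j}(z)B^s_{\lambda,j}(\phi(z,z_0),z).
\]
Now take the coefficient of $z_0^0$.
\end{proof}

\section{Equivariant modules for general vertex algebras}

In this section we extend \cite[Theorem 5.12]{CLTW1} to all $(G,\chi)$-vertex algebras. Let $\chi,\chi_\phi$ be linear characters of a group $G$, and put $\Gamma=\chi_\phi(G)$ and $H=\ker\chi_\phi$. As in \cite{JKLT,CLTW1} we require
\begin{equation}\label{eq:chars}
\phi(x,\chi(g)z)=\chi_\phi(g)\,\phi(\chi_\phi(g)^{-1}x,z)\qquad(g\in G).
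\end{equation}
Equivalently, $p(\chi_\phi(g)x)=\chi(g)^{-1}\chi_\phi(g)p(x)$. In particular $\chi$ is trivial on $H$.

A \emph{$(G,\chi)$-vertex algebra} is a vertex algebra $V$ with a representation $R$ of $G$ that fixes $\vac$ and satisfies $R_g(u_nv)=\chi(g)^{-n-1}(R_gu)_nR_gv$. We write $\D v=v_{-2}\vac$.

\begin{dfn}[\cite{JKLT}]
An \emph{equivariant $V$-module} is a space $W$ with a linear map $Y_W:V\to\E(W)$ such that $Y_W(\vac,z)=1_W$, $Y_W(R_gv,z)=Y_W(v,\chi_\phi(g)^{-1}z)$, and the following holds. For $u,v\in V$ there is a nonzero polynomial $q$ with roots in $\Gamma$ for which $q(z_1/z)Y_W(u,z_1)Y_W(v,z)$ lies in $\Hom(W,W((z_1,z)))$ and
\begin{equation}\label{eq:assoc}
q\big(\phi(z,z_0)/z\big)Y_W(Y(u,z_0)v,z)=\big(q(z_1/z)Y_W(u,z_1)Y_W(v,z)\big)\big|_{z_1=\phi(z,z_0)}.
\end{equation}
\end{dfn}

By \cite{Li2} (see \cite[Lemmas 3.3 and 3.4]{CLTW1}), the fields on an equivariant module are pairwise $\Gamma$-quasi local, $Y_W(\D v,z)=\xi Y_W(v,z)$, and
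\begin{equation}\label{eq:hom}
Y_W(u_nv,z)=Y_W(u,z)^\phi_nY_W(v,z)\qquad(n\in\Z).
\end{equation}
In particular $\ker Y_W$ is a $G$-stable ideal. For $\lambda\in\Gamma$ choose $g_\lambda\in G$ with $\chi_\phi(g_\lambda)=\lambda$ and $g_1=1$, and put $u^\lambda=R_{g_\lambda}^{-1}u$. Then $Y_W(u^\lambda,z)=Y_W(u,\lambda z)$.

\begin{prp}\label{prp:recog}
A linear map $V\to\E(W)$, $v\mapsto v(z)$, is an equivariant module structure if and only if the following hold for all $u,v\in V$ and $g\in G$.
\begin{enumerate}
\item[(M1)] $\vac(z)=1_W$, $(\D v)(z)=\xi v(z)$ and $(R_gv)(z)=v(\chi_\phi(g)^{-1}z)$.
\item[(M2)] $((u^\lambda)_jv)(z)=0$ for almost all $(\lambda,j)\in\Gamma\times\N$, and
\[
[u(z_1),v(z_2)]=\sum_{\lambda,j}((u^\lambda)_jv)(z_2)\,\Delta_{\lambda,j}(z_1,z_2).
\]
\item[(M3)] $(u_{-1}v)(z)={:}u(z)v(z){:}+\sum_{\lambda,j}\kappa_{\lambda,j}(z)\,((u^\lambda)_jv)(z)$.
\end{enumerate}
\end{prp}

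\begin{proof}
Necessity follows from \eqref{eq:hom} and Propositions \ref{prp:comm} and \ref{prp:normal}. Conversely, (M2) and Proposition \ref{prp:comm} show that $u(z),v(z)$ are $\Gamma$-quasi local and that $((u^\lambda)_jv)(z)=u(\lambda z)^\phi_jv(z)$ for $j\ge0$. This gives \eqref{eq:hom} for $n\ge0$. Together with (M3) and Proposition \ref{prp:normal} it gives \eqref{eq:hom} for $n=-1$. Since $\partial_{z_0}\phi(z,z_0)=p(\phi(z,z_0))$, we have $(\xi a(z))^\phi_nb(z)=-n\,a(z)^\phi_{n-1}b(z)$. Comparing with $(\D u)_nv=-nu_{n-1}v$ yields \eqref{eq:hom} for $n<-1$. Now \eqref{eq:assoc} is just \eqref{eq:phiop}.
\end{proof}

We recall the Lie algebras of \cite{CLTW1}. Suppose for the moment that $\chi_\phi$ is injective. Let $\CC$ be a conformal algebra \cite{K} with a representation $R$ of $G$ such that $R_g\partial=\chi(g)\partial R_g$ and $R_g(a_jb)=\chi(g)^{-j-1}(R_ga)_jR_gb$. We call $\CC$ \emph{$G$-finite} if, for all $a,b\in\CC$, we have $(a^\lambda)_jb=0$ for almost all $(\lambda,j)\in\Gamma\times\N$. This is condition (CR3) of \cite{CLTW1}, and it makes sense for a vertex algebra, viewed as a conformal algebra.

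For $G$-finite $\CC$, write $a[f]$ for the class of $a\ot f(x)p(x)$ in $\wh\CC_\phi[G]$. As a vector space, $\wh\CC_\phi[G]$ is the quotient of $\CC\ot\C((x))$ by the relations
\begin{equation}\label{eq:lierel}
(\partial a)[f]=-a[(pf)'],\qquad (R_ga)[f]=\chi_\phi(g)\,a[f(\chi_\phi(g)x)],
\end{equation}
and its bracket is
\begin{equation}\label{eq:liebr}
\big[a[f_1],b[f_2]\big]=\sum_{\lambda,j}((a^\lambda)_jb)\Big[\lambda f_2(x)\,\xi^{(j)}\big(p(x)f_1(\lambda x)\big)\Big].
\end{equation}
The series $a(z)=\sum_na[x^n]z^{-n-1}$ satisfy (M2) and the last two identities of (M1). We call a module \emph{restricted} if, for each $a\in\CC$ and each vector $w$, we have $a[f]w=0$ whenever $\ord f$ is large. We impose this for infinite series $f$ too, so that the action is determined by the fields: $a[f]=\Res_zf(z)a(z)$.

\begin{thm}[{\cite[Theorem 5.12]{CLTW1}}]\label{thm:source}
If $\chi_\phi$ is injective and $\CC$ is $G$-finite, then the rule $Y_W(a,z)=a(z)$, $a\in\CC$, identifies equivariant $V_\CC$-modules with restricted $\wh\CC_\phi[G]$-modules.
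\end{thm}

Now let $\chi_\phi$ and the $(G,\chi)$-vertex algebra $V$ be arbitrary. Choose a $G$-stable conformal subalgebra $\CC$ that generates $V$; one may always take $\CC=V$. Choose a set $\mathcal R$ that generates the kernel of $V_\CC\to V$ as a $G$-stable ideal. Let $\mathcal I$ be the set of $G$-stable ideals $I$ of the conformal algebra $\CC$ such that $H$ acts trivially on $\CC/I$ and $\CC/I$ is $G/H$-finite. This set is closed under finite intersections. For $I\in\mathcal I$ put $\g_I=\wh{(\CC/I)}_\phi[G/H]$.

A restricted $\g_I$-module is an equivariant $V_{\CC/I}$-module, so it carries a field $v(z)$ for each $v\in V_\CC$. These fields are computed recursively from the $a(z)$, $a\in\CC$, by (M3). Indeed $a_{-k-1}v=(\partial^{(k)}a)_{-1}v$, and the operators $b_j$ with $b\in\CC$, $j\ge0$ do not increase the length of a PBW monomial of $V_\CC$.

\begin{thm}\label{thm:general}
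Let $V$ be any $(G,\chi)$-vertex algebra.
\begin{enumerate}
\item Every equivariant $V$-module is annihilated by some $I\in\mathcal I$.
\item The equivariant $V$-modules annihilated by $I\in\mathcal I$ are exactly the restricted $\g_I$-modules on which $r(z)=0$ for all $r\in\mathcal R$.
\item If $\CC=V$, they are exactly the restricted $\g_I$-modules whose generating functions satisfy $\vac(z)=1$ and \textup{(M3)}.
\end{enumerate}
\end{thm}

\begin{proof}
By (M1) and (M2), $\CC\cap\ker Y_W$ belongs to $\mathcal I$, which proves (1). The quotient of $V_\CC$ by the ideal generated by $I$ is $V_{\CC/I}$. So by Theorem \ref{thm:source}, the equivariant $V_\CC$-modules annihilated by $I$ are the restricted $\g_I$-modules. Since $\ker Y_W$ is a $G$-stable ideal, such a module descends to $V$ if and only if $\mathcal R\subset\ker Y_W$. This proves (2). Part (3) is Proposition \ref{prp:recog}.
\end{proof}

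\begin{rem}
The family $(\g_I)$ is needed because equivariant modules, unlike restricted modules of a fixed Lie algebra subject to operator identities, need not be closed under direct sums. Take $p(x)=x$ and $G\subset\C^\times$ infinite cyclic. Let $G$ shift the generators $a_i$, $i\in\Z$, of the free two-step nilpotent Lie algebra, and let $V$ be its affine vertex algebra for the zero form. For $n\ge1$, the quotient of $V$ by all $[a_i,a_j]$ with $|i-j|\ne n$ has a faithful equivariant module $W_n$, by Corollary \ref{cor:faithful} below. On $\bigoplus_nW_n$ the finiteness in (M2) fails for $u=v=a_0$.
\end{rem}

\section{Equivariant modules for freely generated vertex algebras}

In this section we prove the PBW theorem. We assume that $\chi_\phi$ is injective and identify $G$ with $\Gamma\subset\C^\times$.

Let $U$ be a vertex algebra, and let $Q=\bigoplus_{n>0}Q_n$, $n\in\frac12\N$, be a graded space with a linear map to $U$. Write $\wt a=n$ for $a\in Q_n$. A \emph{monomial} is a vector $a^1_{-k_1}\cdots a^r_{-k_r}\vac$ with $r\ge 0$, $k_i\ge1$ and $a^i\in Q$ homogeneous. Its \emph{degree} is $\sum\wt a^i$, and $F_d$ denotes the span of the monomials of degree at most $d$. Define a linear map $\sym:S(\C[\partial]\ot Q)\to U$ by sending $\partial^k\ot a$ to $\D^ka$, and a product $b^1\cdots b^r$ of such elements to
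\[
\frac1{r!}\sum_{\tau\in S_r}b^{\tau(1)}_{-1}\cdots b^{\tau(r)}_{-1}\vac .
\]
The next lemma is standard; see \cite{Li7,DK1}.

\begin{lem}\label{lem:span}
Suppose that $a_jb\in F_{\wt a+\wt b-1}$ for homogeneous $a,b\in Q$ and $j\ge0$. Then for $u\in F_d$ and $v\in F_e$ we have $u_kv\in F_{d+e}$ for all $k$, and $u_kv\in F_{d+e-1}$ for $k\ge0$. Hence $\bigcup_dF_d$ is a vertex subalgebra, its associated graded algebra is a commutative differential algebra generated by $Q$, and $\bigcup_dF_d$ is the image of $\sym$.
\end{lem}

\begin{proof}
Use induction on $d+e$, with $u,v$ monomials. If $u=a\in Q$, $k\ge0$ and $v=b_{-m}v'$, apply the induction hypothesis to $a_kv=b_{-m}a_kv'+\sum_j\binom kj(a_jb)_{k-m-j}v'$. If $u=a_{-m}u'$, the iterate formula writes $u_kv$ as a combination of the vectors $a_{-m-i}u'_{k+i}v$ and $u'_{k-m-i}a_iv$, $i\ge0$. To these we apply the previous case and the induction hypothesis.
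\end{proof}

In this section a \emph{graded} $(G,\chi)$-vertex algebra has a $G$-stable grading $U=\bigoplus_{n\in\frac12\N}U_n$ with $U_0=\C\vac$ and $\wt(u_kv)=\wt u+\wt v-k-1$. The spaces $U_n$ may be infinite dimensional. Let $Q$ be a graded $G$-module with a weight preserving $G$-map to $U$. We say that $Q$ \emph{strongly generates} $U$ if the monomials span $U$. Then $U_n\subset F_n$, so Lemma \ref{lem:span} applies. We say that $Q$ \emph{freely generates} $U$ if $\sym$ is bijective; by the lemma, this is the usual condition that the ordered monomials form a basis. The map $\sym$ intertwines $\partial$ with $\D$. It also commutes with $G$, if we put $R_g(\partial^k\ot a)=\chi(g)^k\partial^k\ot R_ga$.

We first show that for a freely generated algebra the only relations are the commutation relations of the generators. By \cite[Theorem 5.5]{CLTW1}, a pairwise $G$-quasi local set $S\subset\E(W)$ that is stable under $z\mapsto\lambda z$, $\lambda\in G$, generates under the $\phi$-operations a $(G,\chi)$-vertex algebra $\langle S\rangle_\phi$. Here $R_\lambda a(z)=a(\lambda^{-1}z)$, and $W$ is an equivariant $\langle S\rangle_\phi$-module.

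\begin{prp}
Let $V$ be freely generated by $E$. Let $e\mapsto e(z)$ be a linear map $E\to\E(W)$ with pairwise $G$-quasi local image $S$, such that $(R_\lambda e)(z)=e(\lambda^{-1}z)$. For $v\in V$ let $v(z)$ be the image of $\sym^{-1}(v)$ under the map $\sym$ attached to $E\to\langle S\rangle_\phi$. Then $v\mapsto v(z)$ is an equivariant module structure if and only if \textup{(M2)} holds for $u,v\in E$. Every equivariant $V$-module arises in this way.
\end{prp}

\begin{proof}
Only the sufficiency of (M2) is not clear from \eqref{eq:hom} and Proposition \ref{prp:recog}. By Proposition \ref{prp:comm}, $e(z)^\phi_je'(z)=(e_je')(z)$ for $e,e'\in E$ and $j\ge0$. So the map $e\mapsto(e,e(z))$ from $E$ to $V\times\langle S\rangle_\phi$ satisfies the hypothesis of Lemma \ref{lem:span}. The image of its map $\sym$ is the graph of $v\mapsto v(z)$, and this graph is therefore a vertex subalgebra. Thus $v\mapsto v(z)$ is a homomorphism $V\to\langle S\rangle_\phi$, and it commutes with $G$.
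\end{proof}

From now on fix a real number $N\ge1-\epsilon$. On an equivariant module write $Y_W(v,z)=\sum_{k\in\Z}v\md kz^k$. A vector $w$ has \emph{depth $N$} if $\ord Y_W(v,z)w\ge-N\wt v$ for all homogeneous $v$. In the next two lemmas $U$ is strongly generated by $Q$, and $W$ is an equivariant $U$-module.

\begin{lem}\label{lem:depth}
If $\ord Y_W(a,z)w\ge-N\wt a$ for all homogeneous $a\in Q$, then $w$ has depth $N$.
\end{lem}

\begin{proof}
We prove the bound for $v\in U_n$ by induction on $n$. It suffices to treat $v=\D u$, and $v=a_{-1}b$ with $a,b$ homogeneous of positive weight. In the first case the order is at least $-N(n-1)+\epsilon-1\ge-Nn$. In the second case use Proposition \ref{prp:normal} with $s=\lceil-N\wt a\rceil$. Then $Y_W(a,z)_{<s}w=0$, so the normally ordered term applied to $w$ has order at least $-Nn$. By Lemma \ref{lem:order}, the term indexed by $(\lambda,j)$ has order at least
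\[
(j+1)(\epsilon-1)-N(n-j-1)\ge-Nn.\qedhere
\]
\end{proof}

By equivariance, the operator $a\md k$, $a\in Q_n$, depends only on the class of $a$ in
\[
Q_n^{(k)}=Q_n/\mathrm{span}\{R_\lambda b-\lambda^{-k}b\mid\lambda\in G,\ b\in Q_n\}.
\]
We denote this class by $a\md k$ as well, and put
\[
Q^N=\bigoplus_{n>0}\ \bigoplus_{k\ge-Nn}Q_n^{(k)}.
\]
Choose a basis of each summand and any total order on the union of these bases. Given $w\in W$, a \emph{word} is a vector $v^1\md{k_1}\cdots v^r\md{k_r}w$ with $r\ge0$ and $v^i\in U$ homogeneous. Its \emph{weight} is $\sum\wt v^i$. It is an \emph{ordered $Q$-word} if its factors are basis elements of $Q^N$ in nondecreasing order.

\begin{lem}\label{lem:straight}
Let $w$ have depth $N$.
\begin{enumerate}
\item A word of weight $d$ is a linear combination of ordered $Q$-words of weight at most $d$.
\item Let $Q=Q'\oplus Q''$ as graded $G$-modules, with bases chosen accordingly. Suppose that the monomials having a factor from $Q''$ span an ideal $I$ of $U$. Then a word having a factor from $I$ is a linear combination of ordered $Q$-words having a factor from $Q''$.
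\end{enumerate}
\end{lem}

\begin{proof}
When applied to a vector, each coefficient of the identities (M1)--(M3) involves only finitely many terms. Hence, modulo words of smaller weight:
\begin{enumerate}
\item[(i)] the factors of a word may be permuted;
\item[(ii)] a word with a factor $(\D u)\md k$ is zero;
\item[(iii)] a factor $(u_{-1}v)\md k$ may be replaced by a finite sum of products of a mode of $u$ and a mode of $v$.
\end{enumerate}
We argue by induction on the weight, and may assume that every $v^i$ is a monomial. Since $a_{-k-1}v=(\D^{(k)}a)_{-1}v$, rules (iii) and (ii) reduce us to words all of whose factors are $a\md k$ with $a\in Q$. If some factor has $k<-N\wt a$, move it to the right by (i); there it kills $w$. Otherwise expand the factors in the basis and order them by (i). This proves (1).

For (2) perform the same steps, starting with some $v^i$ a monomial that has a factor from $Q''$. The main terms keep such a factor. In an error term of (i) or (iii), a pair $u,v$ is replaced by some $(u^\lambda)_jv$, and this lies in the $G$-stable ideal $I$ if $u$ or $v$ does. In an error term of (ii), $\D^{(k)}a$ is replaced by $a$. So all error terms are words of smaller weight with a factor from $I$, and induction applies.
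\end{proof}

We can now prove the main theorem of the paper.

\begin{thm}\label{thm:pbw}
Let $V$ be a $G$-finite graded $(G,\chi)$-vertex algebra freely generated by $E$, and let $N\ge1-\ord p$. There is an equivariant $V$-module $M_N$ with a vector $w_N$ of depth $N$ such that:
\begin{enumerate}
\item the ordered $E$-words on $w_N$ form a basis of $M_N$;
\item if $W$ is an equivariant $V$-module and $w\in W$ satisfies $\ord Y_W(e,z)w\ge-N\wt e$ for all homogeneous $e\in E$, then there is a unique homomorphism $M_N\to W$ with $w_N\mapsto w$.
\end{enumerate}
\end{thm}

\begin{proof}
We first regard all of $V$ as a conformal algebra, so that the classical PBW theorem is available. We then make the missing relations part of a set of generators and remove them.

\emph{Step 1: $V$ as a $\C[\D]$-module.} The space $S^r(\C[\partial]\ot E)$ consists of the $S_r$-invariants in $\C[\partial_1,\dots,\partial_r]\ot E^{\ot r}$, with $\partial=\partial_1+\dots+\partial_r$. For $r\ge1$ the polynomial ring is the tensor product of $\C[\partial]$ and the ring generated by the differences $\partial_i-\partial_j$. So $S^r(\C[\partial]\ot E)$ is free over $\C[\partial]$ on a graded $G$-stable subspace. Let $D\subset V$ be the image under $\sym$ of the sum of these subspaces for $r\ge2$. Then
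\[
V=\C\vac\oplus(\C[\D]\ot Q),\qquad Q=E\oplus D .
\]

\emph{Step 2: an induced module.} Let $\CC$ be $V$ viewed as a conformal algebra, and let $\g=\wh\CC_\phi[G]$. By Step 1 and \eqref{eq:lierel}, $\g$ is the direct sum of the $G$-coinvariants of $Q\ot\C((x))$ and a central line $\C\mathbf c$, where $\vac[f]=(\Res f)\,\mathbf c$. Let $\g_+$ be the span of the elements $v[f]$ with $v$ homogeneous and $\ord f>N\wt v-1$.

If $u[f_1]$ and $v[f_2]$ are two such elements, the series in the $(\lambda,j)$ term of \eqref{eq:liebr} has order at least
\[
\ord f_1+\ord f_2+1+(j+1)(\epsilon-1)>N(\wt u+\wt v-j-1)-1 .
\]
So $\g_+$ is a subalgebra. Since $N\ge1-\epsilon$, the first relation in \eqref{eq:lierel} shows that $\g_+$ is already spanned by the elements with $v\in Q$. Hence $\mathbf c\notin\g_+$, and $a[x^{-k-1}]\mapsto a\md k$ gives $\g/(\g_+\oplus\C\mathbf c)\cong Q^N$.

Let $M$ be the $\g$-module induced from the line $\C m$ on which $\g_+$ acts by $0$ and $\mathbf c$ by $1$. It is restricted, by \eqref{eq:liebr} and induction on the length of a PBW monomial. By Theorem \ref{thm:source}, $M$ is an equivariant $V_\CC$-module. Let $\iota:V\to V_\CC$ be the canonical embedding of conformal algebras. Since $\mathbf c=1$, the module $M$ descends to
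\[
U=V_\CC/(\iota\vac-\vac),
\]
which is graded and strongly generated by $\iota Q$. The vector $m$ has depth $N$ by Lemma \ref{lem:depth}. By the PBW theorem for $\g$, the ordered $\iota Q$-words on $m$ form a basis of $M$.

\emph{Step 3: new generators of $U$.} Let $\pi:U\to V$ be the homomorphism with $\pi\iota=\mathrm{id}$, and let $I=\ker\pi$. For $v\in V$ let $\tilde v\in U$ be the image of $\sym^{-1}(v)$ under the map $\sym$ attached to $\iota:E\to U$. The map $v\mapsto\tilde v$ is linear, preserves weights and commutes with $G$, and $\pi(\tilde v)=v$. For $y\in D$ put
\[
y^\sharp=\iota y-\tilde y\in I .
\]
Let $Q^\sharp=\iota E\oplus D^\sharp$ be the graded $G$-module $E\oplus D$, mapped to $U$ by $e\mapsto\iota e$ and $y\mapsto y^\sharp$.

Consider the filtration of $U$ defined by $\iota Q$. In its associated graded algebra, the class of $\tilde y$ in degree $\wt y$ lies in the differential subalgebra generated by $\iota E$. So the classes of $Q^\sharp$ also generate this algebra, and the map $\sym$ attached to $Q^\sharp$ is onto $U$. Thus every $u\in U$ has the form $\tilde v+u'$, where $u'$ is a combination of monomials having a factor from $D^\sharp$. Here $u'\in I$ and $\pi(u)=v$. It follows that $I$ is spanned by the monomials having a factor from $D^\sharp$.

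\emph{Step 4: a new basis of $M$.} Filter $M$ by the spans of the words of weight at most $d$. By Step 2 and Lemma \ref{lem:straight}(1),
\[
\gr M=S(Q^N)=S(E^N)\ot S(D^N).
\]
By rule (i), the modes of homogeneous elements of $U$ induce commuting operators on $\gr M$. So each $u\md k$ acts as multiplication by the class of $u\md km$ in degree $\wt u$. By rules (ii) and (iii), for $u=\tilde y$ this class is an element $P_{y,k}$ of $S(E^N)$. Therefore $y^\sharp\md k$ acts as multiplication by $y\md k-P_{y,k}$. The substitution $y\md k\mapsto y\md k-P_{y,k}$, with $E^N$ fixed, is an automorphism of the graded algebra $S(Q^N)$. Hence the ordered $Q^\sharp$-words form a basis of $M$.

\emph{Step 5: the quotient.} Let $J\subset M$ be the span of all words having a factor from $I$. It is a submodule, and $I$ acts by zero on $M_N=M/J$. So $M_N$ is an equivariant $V$-module; let $w_N$ be the image of $m$. By Step 3 and Lemma \ref{lem:straight}(2), $J$ is spanned by the ordered $Q^\sharp$-words having a factor from $D^\sharp$. With Step 4 this proves (1).

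Let $W$ and $w$ be as in (2). By Lemma \ref{lem:depth}, $w$ has depth $N$, so it is killed by $\g_+$. We obtain a $\g$-map $M\to W$ with $m\mapsto w$. It commutes with all fields of $U$, since they are generated by those of $\iota V$. As $I$ acts by zero on $W$, the map kills $J$. Uniqueness follows from (1).
\end{proof}

\begin{cor}\label{cor:faithful}
Let $V$ be freely generated by a projective $\C[G]$-module $E$; projectivity is automatic when $G$ is finite. Then $V$ has a faithful equivariant module if and only if $V$ is $G$-finite. In that case every $M_N$ is faithful.
\end{cor}

\begin{proof}
Necessity follows from (M2). Suppose that $V$ is $G$-finite, so that $\gr M_N=S(E^N)$. Let $0\ne v=\sym(P)$, and let $P_d$ be the component of $P$ of highest degree $d$, where $\partial^i\ot e$ has degree $\wt e$. By (M1), (M3), Lemma \ref{lem:span} and induction on $d$, the modes of $v$ raise the filtration of $M_N$ by at most $d$. On $\gr M_N$ the field of $v$ acts as multiplication by the series obtained from $P_d$ by the substitution
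\[
\partial^i\ot e\longmapsto\xi^i\sum_{k\ge-N\wt e}e\md kz^k .
\]
We show that this series is nonzero.

Replacing $E$ by a graded free module of which it is a direct summand, we may assume that $E$ has a homogeneous $\C[G]$-basis $\{e^\alpha\}$. A linear form on $E^N$ specializes the series of $e^\alpha$ to arbitrary $f_\alpha\in\C((z))$ with $\ord f_\alpha\ge-N\wt e^\alpha$. It specializes our series to $P_d$ evaluated at finitely many, say $r$, of the quantities $\xi^i(f_\alpha(\lambda z))$. The operators $f\mapsto\xi^i(f(\lambda z))$ are linearly independent over $\C((z))$, even on the powers $z^l$ with $l$ large. Indeed, $z^{-l}\xi^i((\lambda z)^l)$ is $\lambda^l$ times a polynomial of degree $i$ in $l$. So the possible values of the $r$ quantities form a $\C$-subspace of $\C((z))^r$ that contains a basis over $\C((z))$. A nonzero polynomial cannot vanish on such a subspace.
\end{proof}

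\section{Change of associate}

In this section we determine how the module category depends on $\phi$. Recall from \cite[\S6.3]{FB} that a $\Z$-graded vertex algebra $V$ is \emph{quasi-conformal} if it carries operators $L_n$, $n\ge-1$, with the following properties: $[L_m,L_n]=(m-n)L_{m+n}$; $L_{-1}=\D$ and $L_0$ is the grading operator; each vector is killed by all products $L_{n_1}\cdots L_{n_r}$ with $n_i\ge1$ and $\sum n_i$ large; and
\[
[L_m,Y(v,z)]=\sum_{n\ge-1}\binom{m+1}{n+1}z^{m-n}Y(L_nv,z).
\]
Every vertex operator algebra is quasi-conformal.

Write a series $\rho(t)\in t\C[[t]]$ with $\rho'(0)\neq0$ as $c\exp(\sum_{n\ge1}c_nt^{n+1}\partial_t)t$, and put $\Lambda(\rho)=c^{L_0}\exp(\sum_{n\ge1}c_nL_n)$. Then $\Lambda(\rho_1\circ\rho_2)=\Lambda(\rho_1)\Lambda(\rho_2)$, and Huang's formula (\cite{H}, \cite[Lemma 6.5.6]{FB}) states that
\begin{equation}\label{eq:huang}
\Lambda(\rho)Y(u,y)v=Y\big(\Lambda(\rho_y)u,\rho(y)\big)\Lambda(\rho)v,\qquad\rho_y(t)=\rho(y+t)-\rho(y).
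\end{equation}
Each coefficient of these identities is polynomial in $\rho'(0)^{-1}$ and the coefficients of $\rho$. So they remain true on $V\ot\C((z))$ when $\rho$ has coefficients in $\C((z))$.

Let $G$ act on $V$ by automorphisms $\sigma_g$ that commute with all $L_n$, and fix a linear character $\chi_\phi$ of $G$. Call an associate $\phi$ \emph{admissible} if \eqref{eq:chars} holds for some character $\chi$. This character is then unique, and $R_g=\chi(g)^{L_0}\sigma_g$ makes $V$ a $(G,\chi)$-vertex algebra.

\begin{thm}\label{thm:change}
For any two admissible associates $\phi$ and $\psi$, the categories of equivariant $\phi$-coordinated and equivariant $\psi$-coordinated quasi $V$-modules are isomorphic, by a functor that preserves the underlying spaces.
\end{thm}

\begin{proof}
Let $\chi'$ and $R'$ be attached to $\psi$. There is a unique $\theta(z,t)\in t\,\C((z))[[t]]$ with $\phi(z,\theta(z,t))=\psi(z,t)$, and its linear term is nonzero. By the associate property,
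\[
\psi(\psi(z,y),t)=\phi\big(\psi(z,y),\,\theta(z,y+t)-\theta(z,y)\big).
\]
From this, from \eqref{eq:chars} for $\phi$ and $\psi$, and from uniqueness, we get
\[
\theta(\psi(z,y),t)=\theta(z,y+t)-\theta(z,y),\qquad
\theta(\chi_\phi(g)^{-1}z,t)=\chi(g)^{-1}\theta(z,\chi'(g)t).
\]
Put $A(z)=\Lambda(\theta(z,\cdot))$. With \eqref{eq:huang}, these two identities give
\begin{align}
A(z)Y(u,y)v&=Y\big(A(\psi(z,y))u,\theta(z,y)\big)A(z)v,\label{eq:A1}\\
A(z)R'_g&=R_gA(\chi_\phi(g)^{-1}z).\label{eq:A2}
\end{align}

Let $W$ be an equivariant module for $\phi$. Extend $Y_W$ linearly over $\C((z))$ and define $Y'_W(v,z)=Y_W(A(z)v,z)$. The vacuum axiom is clear, and \eqref{eq:A2} gives equivariance. Given $u,v$, choose one polynomial $q$ that serves in \eqref{eq:assoc} for the finitely many pairs of vectors occurring in $A(z)u$ and $A(z)v$. Substituting $z_0=\theta(z,y)$ in \eqref{eq:assoc}, we obtain
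\begin{multline*}
\big(q(z_1/z)Y'_W(u,z_1)Y'_W(v,z)\big)\big|_{z_1=\psi(z,y)}\\
=q\big(\psi(z,y)/z\big)\,Y_W\Big(Y\big(A(\psi(z,y))u,\theta(z,y)\big)A(z)v,z\Big).
\end{multline*}
By \eqref{eq:A1} the right side is $q(\psi(z,y)/z)Y'_W(Y(u,y)v,z)$. So $Y'_W$ is an equivariant module structure for $\psi$. Exchanging $\phi$ and $\psi$ replaces $A(z)$ by its inverse, and gives the inverse functor.
\end{proof}

Without a quasi-conformal structure the associate matters, even for trivial $G$. In that case equivariant modules are the $\phi$-coordinated modules of \cite{Li2}.

\begin{prp}
Let $\phi$ and $\psi$ be the associates of nonzero $p,p_1\in\C((x))$. The following are equivalent.
\begin{enumerate}
\item For every vertex algebra $V$, the categories of $\phi$-coordinated and $\psi$-coordinated $V$-modules are isomorphic by a functor preserving the underlying spaces.
\item $\ord p=\ord p_1$ and $\Res p^{-1}=\Res p_1^{-1}$.
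\item $p(\gamma(x))=p_1(x)\gamma'(x)$ for some $\gamma\in\C[[x]]$ of order one.
\end{enumerate}
\end{prp}

\begin{proof}
That (3) implies (1) is proved in \cite[\S2]{Li6}; the functor is $Y_W(v,z)\mapsto Y_W(v,\gamma(z))$.

That (2) implies (3) is the classical normal form of a formal one-form. With $r=\Res p^{-1}$, it suffices to find $\gamma$ of order one such that $dx/p=d(\gamma^{1-\epsilon})+r\,d\gamma/\gamma$. Let $F$ be the primitive of $p^{-1}-rx^{-1}$ without constant term. Take $\gamma=F^{1/(1-\epsilon)}$ if $\epsilon\le0$, and $\gamma=xe^{F/r}$ if $\epsilon=1$. If $\epsilon\ge2$, take $\gamma=xu$, where the unit $u$ is found coefficient by coefficient from $u^{1-\epsilon}+rx^{\epsilon-1}\log(u/u(0))=x^{\epsilon-1}F$.

Assume (1). The field $K=\C((x))$ with the derivation $\xi$ is a commutative vertex algebra, and $f\mapsto f(z)$ is a one-dimensional $\phi$-coordinated module. Hence there is a one-dimensional $\psi$-coordinated module. It gives a $\C$-algebra homomorphism $\gamma:K\to K$ with $\gamma(pf')=p_1\gamma(f)'$.

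The units of $\C[[x]]$ are exactly the elements of $K^\times$ that have roots of all orders, so $\gamma$ preserves them, and hence preserves $\C[[x]]$. Applying this to $x-c$ for $c\ne0$, we see that $\gamma(x)$ has order $k\ge1$. Thus $\gamma$ is continuous, and is the substitution of $\gamma(x)$ for $x$. It pulls $dx/p$ back to $dx/p_1$, so
\[
(1-\ord p_1,\ \Res p_1^{-1})=k\,(1-\ord p,\ \Res p^{-1}).
\]
By symmetry the second pair is also a positive integer multiple of the first. These pairs are nonzero, so $k=1$. This proves (2).
\end{proof}

\section{Applications}

In this section we determine the equivariant modules of conformal vertex algebras, apply the PBW theorem to twisted modules, and show that free generation cannot be omitted from it.

First let $V$ be any vertex algebra and $\sigma$ an automorphism with $\sigma^T=1$. A weak $\sigma$-twisted module is given by fields $X(v,x)$, with $X(\vac,x)=1$, involving only powers of $x$ in $-r/T+\Z$ when $\sigma v=e^{2\pi ir/T}v$. The twisted Jacobi identity is equivalent (see \cite{LTW}) to the existence, for $u,v\in V$, of $k\in\N$ such that $(x_1-x_2)^k[X(u,x_1),X(v,x_2)]=0$ and
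\[
x_0^kX(Y(u,x_0)v,x_2)=\big((x_1-x_2)^kX(u,x_1)X(v,x_2)\big)\big|_{x_1^{1/T}=(x_2+x_0)^{1/T}}.
\]
Take $p(x)=x^{1-T}/T$, whose associate is $\psi_T(x,z)=(x^T+z)^{1/T}$. Let a generator of the cyclic group of order $T$ act by $\sigma$ and have character value $e^{2\pi i/T}$; then $\chi=1$. A polynomial whose roots are $T$-th roots of unity divides a power of $z^T-1$. So under $x=z^T$ the axioms above become those of an equivariant module for $\psi_T$. The use of this substitution to compare twisted and quasi modules goes back to \cite{BDM,Li4}.

\begin{prp}
Let $V$, $\sigma_g$ and $\chi_\phi$ be as in Theorem \ref{thm:change}, and let $\phi$ be any admissible associate.
\begin{enumerate}
\item Suppose that $\Gamma$ has finite order $T$, and let $\chi_\phi(g_0)=e^{2\pi i/T}$. Let $\bar V$ be the quotient of $V$ by the ideal generated by all $\sigma_hv-v$, $h\in H$. Then the category of equivariant $V$-modules is isomorphic to that of weak $\sigma_{g_0}$-twisted $\bar V$-modules.
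\item Suppose that $\Gamma$ is infinite and that $L_n=\omega_{n+1}$ for a conformal vector $\omega$ fixed by all $\sigma_g$. Then the equivariant $V$-modules are the modules, with constant fields, of the commutative associative algebra $V/(\omega,\ \sigma_gv-v)$. In particular there is no nonzero one if $V$ is simple and $\omega\ne0$.
\end{enumerate}
\end{prp}

\begin{proof}
(1) By Theorem \ref{thm:change} we may take $\phi=\psi_T$, so that $R_g=\sigma_g$. By equivariance every module descends to $\bar V$, and the preceding discussion applies.

(2) Each $\omega^\lambda$ is a nonzero multiple of $\omega$, and $\omega_1\omega=2\omega$. So the finiteness in (M2) forces $Y_W(\omega,z)=0$. On $V/(\omega)$ we have $L_0=\D=0$, so this quotient is a commutative associative algebra on which $R_g=\sigma_g$. By (M1) all fields are constant and $Y_W(\sigma_gv,z)=Y_W(v,z)$. The remaining axioms say that $Y_W$ is an algebra homomorphism.
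\end{proof}

\begin{rem}
For vertex operator algebras, part (1) is known for $p(x)=1$ \cite{Li4} and for $p(x)=x$ \cite{CTY}. Taking $\phi=\psi_T$ and $N\ge T$ in Theorem \ref{thm:pbw} gives faithful weak twisted modules with PBW bases for every freely generated vertex algebra and every automorphism of finite order that preserves the graded space $E$. This applies to the universal affine $W$-algebras, which are freely generated \cite{KW}. The case $N=T$ gives modules of Verma type, as in \cite{KW,DK2}. Larger $N$ gives modules of Whittaker type; ordered bases of Whittaker modules for $\mathcal W^k(\mathfrak{sl}_3)$ are studied in \cite{AY}.
\end{rem}

Finally we construct the example announced in the introduction. Take $p(x)=x$, so that $\chi=1$. Let $G\subset\C^\times$ be free abelian with basis $a,b$, and let $\chi_\phi$ be the inclusion. Let $\mathfrak{gl}_\infty$ have matrix units $X_{c,d}$, $c,d\in G$, and the trace form. For a bicharacter $\beta:G\times G\to\C^\times$ put
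\[
R_gX_{c,d}=\beta(g,c/d)\,X_{gc,gd}.
\]
This is an action by automorphisms preserving the form. So $G$ acts on the universal affine vertex algebra of level one and on its simple quotient $L$. Both are $G$-finite, because currents with disjoint sets of indices commute. The universal algebra has faithful equivariant modules by Corollary \ref{cor:faithful}. In $L$, the boson-fermion correspondence \cite{K} gives
\begin{equation}\label{eq:levelone}
\D X_{c,1}=(X_{c,c}-X_{1,1})_{-1}X_{c,1}\qquad(c\ne1).
\end{equation}

\begin{thm}\label{thm:none}
If $\beta(a,b)\ne\beta(b,a)$, then the simple $G$-finite graded vertex algebra $L$ has no nonzero equivariant module.
\end{thm}

\begin{proof}
Let $W\ne0$ be such a module. Write $e_c(z)=Y_W(X_{c,1},z)=\sum_me_c(m)z^{-m}$ and $h(m)=e_1(m)$. From (M1) and (M2) we get $[h(m),h(n)]=m\delta_{m+n,0}$ and
\begin{equation}\label{eq:torus}
[e_c(m),e_d(n)]=\big(\beta(d,c)d^{-m}-\beta(c,d)c^{-n}\big)e_{cd}(m+n)\qquad(cd\ne1).
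\end{equation}
Let $c\ne1$ and apply (M3) to \eqref{eq:levelone}. The correction term is $(2\kappa_{1,0}-\kappa_{c,0}-\kappa_{1/c,0})e_c(z)$, which vanishes by \eqref{eq:kappa}. Hence
\begin{equation}\label{eq:ode}
z\frac{d}{dz}e_c(z)=\sum_{m>0}\Big((c^{-m}-1)z^mh(-m)e_c(z)+(c^m-1)z^{-m}e_c(z)h(m)\Big).
\end{equation}

Put $o_c(w)=\ord e_c(z)w$. We claim that $o_c(w)+o_{1/c}(w)$ is bounded above on $W\setminus\{0\}$. By (M2), the commutator of $e_c(z_1)$ and $Y_W(X_{1,c},z_2)$ is killed by $q(z_1/z_2)$ for some $q(z)=(z-1)^2q_0(z)$ with $q_0(1)\neq0$. The vector $X_{1,c}$ is a nonzero multiple of $R_cX_{1/c,1}$. So the series $q(z_1/z_2)e_c(z_1)Y_W(X_{1,c},z_2)w$ has order at least $o_c(w)$ in $z_1$, and at least $o_{1/c}(w)-\deg q$ in $z_2$. Since $(X_{c,1})_1X_{1,c}=\vac$, its value at $z_1=z_2$ is $q_0(1)w$, by \eqref{eq:assoc}. Thus $o_c(w)+o_{1/c}(w)\le\deg q$. In particular $e_c(z)w\ne0$ for $w\ne0$.

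Let $\Omega_r$ be the space of vectors killed by all $h(m)$ with $m>r$, and let $r\ge0$ be minimal with $\Omega_r\ne0$. Suppose $r>0$. Then $h(r)$ acts injectively on $\Omega_r$. By \eqref{eq:torus},
\[
e_c(z)h(m)=\big(h(m)-(c^{-m}-1)z^m\big)e_c(z),
\]
so $o_c(h(m)w)\ge o_c(w)$ for $m>0$. Apply \eqref{eq:ode} to $0\ne w\in\Omega_r$. Every term other than $(c^r-1)z^{-r}e_c(z)h(r)w$ has order greater than $o_c(w)-r$. As $c^r\ne1$, it follows that $o_c(h(r)w)>o_c(w)$. The same holds for $1/c$, so the vectors $h(r)^jw$ contradict the claim. Hence $r=0$.

Fix $0\ne w\in\Omega_0$. Comparing lowest terms in \eqref{eq:ode} gives $o_c(w)=0$ for every $c\ne1$, and the next term gives
\[
e_c(-1)w=(c^{-1}-1)h(-1)e_c(0)w .
\]
Moreover $e_c(0)w\in\Omega_0$ by \eqref{eq:torus}. Put $s=\beta(a,b)$, $t=\beta(b,a)$ and $w'=e_{ab}(0)w\ne0$. Apply $e_b(1)$ to the last identity with $c=a$, and $e_a(1)$ to it with $c=b$. Using \eqref{eq:torus} we find
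\begin{align*}
(1-a)(1-b)\,e_b(0)e_a(0)w&=(s-tab)\,w',\\
(1-a)(1-b)\,e_a(0)e_b(0)w&=(t-sab)\,w'.
\end{align*}
On the other hand $[e_a(0),e_b(0)]w=(t-s)w'$. Subtracting, we get $(t-s)(1-a)(1-b)=(t-s)(1+ab)$, that is, $(t-s)(a+b)=0$. This is impossible, because $t\ne s$ and $-1\notin G$.
\end{proof}

\begin{thebibliography}{CLTW2}

\bibitem[AY]{AY} D. Adamovi\'c, N. Yu, Whittaker modules for the principal $W$-algebra $\mathcal W^k(\mathfrak{sl}_3)$ via free field realizations, arXiv:2611.01428.

\bibitem[BK]{BK} B. Bakalov, V. G. Kac, Twisted modules over lattice vertex algebras, in: {\em Lie Theory and Its Applications in Physics V}, World Scientific, 2004, 3--26.

\bibitem[BDM]{BDM} K. Barron, C. Dong, G. Mason, Twisted sectors for tensor product vertex operator algebras associated to permutation groups, {\em Comm. Math. Phys.} {\bf 227} (2002), 349--384.

\bibitem[CLTW1]{CLTW1} F. Chen, X. Liao, S. Tan, Q. Wang, $(G,\chi_\phi)$-equivariant $\phi$-coordinated quasi modules for vertex algebras, arXiv:2103.10038.

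\bibitem[CLTW2]{CLTW2} F. Chen, X. Liao, S. Tan, Q. Wang, A unified construction of vertex algebras from infinite-dimensional Lie algebras, arXiv:2203.16744.

\bibitem[CTY]{CTY} F. Chen, S. Tan, N. Yu, Extended affine Lie algebras, vertex algebras and equivariant $\phi$-coordinated quasi modules, arXiv:2108.09010.

\bibitem[DK1]{DK1} A. De Sole, V. G. Kac, Freely generated vertex algebras and non-linear Lie conformal algebras, {\em Comm. Math. Phys.} {\bf 254} (2005), 659--694.

\bibitem[DK2]{DK2} A. De Sole, V. G. Kac, Finite vs affine $W$-algebras, {\em Japan. J. Math.} {\bf 1} (2006), 137--261.

\bibitem[FB]{FB} E. Frenkel, D. Ben-Zvi, {\em Vertex Algebras and Algebraic Curves}, 2nd ed., Math. Surveys Monogr. {\bf 88}, Amer. Math. Soc., 2004.

\bibitem[H]{H} Y.-Z. Huang, {\em Two-Dimensional Conformal Geometry and Vertex Operator Algebras}, Progr. Math. {\bf 148}, Birkh\"auser, 1997.

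\bibitem[JKLT]{JKLT} N. Jing, F. Kong, H.-S. Li, S. Tan, $(G,\chi_\phi)$-equivariant $\phi$-coordinated quasi modules for nonlocal vertex algebras, {\em J. Algebra} {\bf 570} (2021), 24--74.

\bibitem[K]{K} V. G. Kac, {\em Vertex Algebras for Beginners}, 2nd ed., Univ. Lecture Ser. {\bf 10}, Amer. Math. Soc., 1998.

\bibitem[KW]{KW} V. G. Kac, M. Wakimoto, Quantum reduction and representation theory of superconformal algebras, {\em Adv. Math.} {\bf 185} (2004), 400--458.

\bibitem[Li1]{Li1} H.-S. Li, A new construction of vertex algebras and quasi-modules for vertex algebras, {\em Adv. Math.} {\bf 202} (2006), 232--286.

\bibitem[Li2]{Li2} H.-S. Li, $\phi$-coordinated quasi-modules for quantum vertex algebras, {\em Comm. Math. Phys.} {\bf 308} (2011), 703--741.

\bibitem[Li3]{Li3} H.-S. Li, On certain generalizations of twisted affine Lie algebras and quasimodules for $\Gamma$-vertex algebras, {\em J. Pure Appl. Algebra} {\bf 209} (2007), 853--871.

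\bibitem[Li4]{Li4} H.-S. Li, Twisted modules and quasi-modules for vertex operator algebras, arXiv:math/0603143.

\bibitem[Li5]{Li5} H.-S. Li, Vertex $F$-algebras and their $\phi$-coordinated modules, arXiv:1006.4126.

\bibitem[Li6]{Li6} H.-S. Li, Remarks on $\phi$-coordinated modules for quantum vertex algebras, arXiv:1608.03829.

\bibitem[Li7]{Li7} H.-S. Li, Vertex algebras and vertex Poisson algebras, {\em Commun. Contemp. Math.} {\bf 6} (2004), 61--110.

\bibitem[LTW]{LTW} H.-S. Li, S. Tan, Q. Wang, Twisted modules for quantum vertex algebras, {\em J. Pure Appl. Algebra} {\bf 214} (2010), 201--220.

\bibitem[X]{X} S. Xu, Twisted $\phi$-coordinated modules for vertex algebras and Zhu's correspondence theorem, arXiv:2512.01272.

\end{thebibliography}
\end{document}
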